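\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The cost of a prescribed symmetry in lattice sphere packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which characteristic polynomials are compatible with dense lattice sphere packings. To each product $f$ of cyclotomic polynomials we attach an explicit number $\kappa(f)\geq0$, the value of a linear program in cyclotomic resultants. For $n$-dimensional lattices having an isometry whose characteristic polynomial is a large power of $f$, the Minkowski--Hlawka bound and the optimal upper bound both get multiplied by $e^{-\kappa(f)n+o(n)}$. The same holds, with a less explicit constant, for every representation of a finite group. When the constant vanishes and is attained, we obtain a bound of Klartag's order $n^22^{-n}$. This is the case for the regular representation of every finite group.
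\end{abstract}

\maketitle

\section{Introduction}

The packing density of a lattice $\Lambda\subset\R^n$ is
$$\Delta(\Lambda)=\frac{\|\Lambda\|^nV_n}{2^n\det\Lambda},$$
where $\|\Lambda\|$ is its minimal distance, $\det\Lambda$ its covolume and $V_n$ the volume of the unit ball. Let $\Delta_{n,L}$ be the largest such density, and put
$$\omega=\limsup_{n\to\infty}\frac1n\log\Delta_{n,L}.$$
The Minkowski--Hlawka theorem \cite{Hl} gives $\omega\geq-\log2$. Kabatiansky and Levenshtein \cite{KL} proved $\omega\leq-0.599\log 2$; see \cite{Z} for recent improvements.

Many refinements of the lower bound come from lattices with symmetries. Gaborit and Z\'emor \cite{GZ} used cyclic permutations, Vance \cite{V} the Hurwitz units, Venkatesh \cite{Ve} roots of unity, and Gargava \cite{Ga} finite subgroups of division algebras. Klartag \cite{K} proved $\Delta_{n,L}\geq cn^22^{-n}$ by letting an ellipsoid evolve at random. Abuya, Gargava and Zhao \cite{AGZ} gained a further factor $\log\log n$ in infinitely many dimensions by adding cyclotomic symmetry to his process. Gargava, Gr\"obner and Simkin \cite{GGS} extended this to all large dimensions by gluing several cyclotomic components.

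At the end of \cite{V}, Vance raises the possibility that imposing algebraic structure limits the density one can reach. The purpose of this paper is to measure the exponential loss that a given finite symmetry forces through its rational subspaces, and to show that averaging suffers no further exponential loss.

We begin with a single isometry. Let $f=\prod_{e\in I}\Phi_e^{m_e}$, with all $m_e\geq1$, be a product of cyclotomic polynomials, and let $d$ be its degree. For $S\subseteq I$ put
$$d_S=\sum_{e\in S}m_e\varphi(e),\qquad
c(S)=\sum_{e\in S}\ \sum_{e'\in I\setminus S}\min(m_e,m_{e'})\log|\Res(\Phi_e,\Phi_{e'})|.$$
For $y\in\R^I$ write $y(S)=\sum_{e\in S}y_e$, and define
\begin{equation}\label{eq:kappa}
\kappa(f)=\min_{y(I)=0}\ \max_{\emptyset\neq S\subseteq I}
\left(\frac12\log\frac d{d_S}-\frac{c(S)/2+y(S)}{d_S}\right).
\end{equation}
The term $S=I$ shows that $\kappa(f)\geq0$.

\begin{theorem}\label{thm:A}
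Let $\Delta(f^t)$ be the supremum of the densities of lattices of dimension $n=dt$ having an isometry with characteristic polynomial $f^t$. As $t\to\infty$,
$$e^{-\kappa(f)n-o(n)}\,2^{-n}\leq\Delta(f^t)\leq e^{-\kappa(f)n+o(n)}\,e^{\omega n}.$$
If $\kappa(f)=0$, then $\Delta(f^t)\geq\frac1{200}n^22^{-n}$ for all large $t$.
\end{theorem}

Thus exactly one of two alternatives holds. If $\kappa(f)=0$, the isometry is compatible with Klartag's bound. If $\kappa(f)>0$, then \emph{every} lattice admitting it, however constructed, falls short of the exponent $\omega$, whatever the value of $\omega$ may be.

Now let $G$ be any finite group and $W$ a rational representation of dimension $d$. A \emph{$G$-lattice of type $W$} is a Euclidean lattice $L$ on which $G$ acts by isometries, with $L\otimes\Q\cong W$. Let $\Delta_G(W)$ be the supremum of the densities of these lattices. In Section 2 we define the \emph{defects} $\kappa(L)$ and $\kappa(W)$.

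\begin{theorem}\label{thm:B}
Fix $G$ and $W$, and let $n=dt$. As $t\to\infty$,
$$e^{-\kappa(W)n-o(n)}\,2^{-n}\leq\Delta_G(W^t)\leq e^{-\kappa(W)n+o(n)}\,e^{\omega n}.$$
\end{theorem}

\begin{theorem}\label{thm:C}
Suppose that $W$ is faithful and that $\kappa(L)=0$ for some $G$-lattice $L$ of type $W$. Then for all large $t$,
$$\Delta_G(W^t)\geq\frac{2^{-n}}{200}\sum_{g\in G}\tr(g\mid W^t)^2.$$
The hypothesis holds for the regular representation of every finite group.
\end{theorem}

The closest earlier work is \cite{GGS}. Its ``support exponent'' is, up to normalization, the expression in parentheses in \eqref{eq:kappa} for squarefree $f$. It is used there as a sufficient condition for one particular family of glued lattices. We prove that no other gluing does better, allow arbitrary multiplicities, and derive the matching obstruction for all lattices. Theorem \ref{thm:C} extends the method of \cite{K} and \cite{AGZ} to arbitrary groups.

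These results do not improve the best known lower bound for $\Delta_{n,L}$ itself. Nor do they decide whether a symmetry of defect zero, such as the Hurwitz structure, is compatible with the exponent $\omega$ in the event that $\omega>-\log2$.

Section 2 introduces the defect, computes it for cyclic groups and for regular representations, and proves an analogue of Hlawka's theorem. The three theorems above are proved in Section 3, and Section 4 contains examples. Implied constants may depend on $G$, $W$ and a fixed $G$-lattice $L$.

\section{Special properties of invariant lattices}

\begin{definition}
Let $L$ be a $G$-lattice of rank $d$. A \emph{stratum} of $L$ is a nonzero subspace $U\subseteq L\otimes\Q$ that is stable under the algebra $\End_G(L\otimes\Q)$. For a stratum of dimension $r$ put
$$\kappa_U(L)=\frac12\log\frac dr+\frac{\log\det L}d-\frac{\log\det(L\cap U)}r.$$
The \emph{defect} of $L$ is $\kappa(L)=\max_U\kappa_U(L)$. The \emph{defect} $\kappa(W)$ is the infimum of $\kappa(L)$ over all $G$-lattices of type $W^j$, $j\geq1$.
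\end{definition}

The defect is unchanged by scaling. It is nonnegative, because the whole space is a stratum. A stratum need not be $G$-invariant, and a nonabelian group can have infinitely many strata. The maximum exists by the next lemma.

\begin{lemma}\label{lem:conv}
Suppose that $\det L=1$. For $t>2^d$ the series $\sum_U\det(L\cap U)^{-t}$ converges. Moreover, with $r=\dim U$, the sum
\begin{equation}\label{eq:sum}
\sum_U e^{-rt\kappa(L)}\frac{(d/r)^{rt/2}}{\det(L\cap U)^t}
=\sum_Ue^{rt(\kappa_U(L)-\kappa(L))}
\end{equation}
is bounded as $t\to\infty$.
\end{lemma}

\begin{proof}
The exterior product of a basis of $L\cap U$ is a vector of $\bigwedge^rL$ that has length $\det(L\cap U)$ and determines $U$. Since $\bigwedge^rL$ has rank at most $2^d$, the first series converges. Hence \eqref{eq:sum} is finite for $t=2^d+1$, and each of its terms is nonincreasing in $t$.
\end{proof}

The next theorem is the source of the explicit formula. Its content is that a single lattice is glued as strongly as possible across all partitions of the cyclotomic components at once.

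\begin{theorem}\label{thm:cyclic}
If $G$ is generated by an element $g$ with characteristic polynomial $f$ on $W$, then $\kappa(W)=\kappa(f)$. The infimum is attained by a $G$-lattice of type $W$.
\end{theorem}

\begin{proof}
Let $L$ have type $W^j$. The spaces $U_e=\ker\Phi_e(g)$ are mutually orthogonal. The strata are the sums $U_S=\bigoplus_{e\in S}U_e$ with $S\ne\emptyset$, and $\dim U_S=jd_S$. Put $L_S=L\cap U_S$ and $D(S)=\log\det L_S$, with $D(\emptyset)=0$.

For a set function $u$ and distinct $e,e'\notin S$, write
$$\partial u=u(S\cup\{e\})+u(S\cup\{e'\})-u(S\cup\{e,e'\})-u(S).$$
Let $\rho=|\Res(\Phi_e,\Phi_{e'})|$. The definition of $c$ gives $\partial c=2\min(m_e,m_{e'})\log\rho$.

Let $M$ be the projection of $L_{S\cup\{e,e'\}}$ to $U_S^\perp$. Then $M_e=M\cap U_e$ is the projection of $L_{S\cup\{e\}}$, and likewise for $e'$. Each of these three projections divides the covolume by $\det L_S$. Since $M_e\perp M_{e'}$, we obtain
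\begin{equation}\label{eq:index}
\partial D=\log[M:M_e\oplus M_{e'}]
=\log[L_{S\cup\{e,e'\}}:L_{S\cup\{e\}}+L_{S\cup\{e'\}}].
\end{equation}
The group $M/(M_e\oplus M_{e'})$ is a quotient of the free abelian group $M/M_{e'}$. It is killed by $\Phi_{e'}(g)$, because $\Phi_{e'}(g)M\subseteq M_e$. On $M/M_{e'}$ the element $g$ has characteristic polynomial $\Phi_e^{jm_e}$, so $\Phi_{e'}(g)$ has determinant $\pm\rho^{jm_e}$. The index in \eqref{eq:index} is therefore at most $\rho^{jm_e}$, and by symmetry also at most $\rho^{jm_{e'}}$. That is, $\partial D\leq j\,\partial c/2$.

Scale $L$ so that $\det L=1$. We have shown that $u=jc/2-D$ is submodular, and $u(\emptyset)=u(I)=0$. Enumerate $I$ as $e_1,e_2,\dots$, let $I_i=\{e_1,\dots,e_i\}$, and set $z_{e_i}=u(I_i)-u(I_{i-1})$. Then $z(I)=0$, and submodularity gives
$$u(S)=\sum_{e_i\in S}\bigl(u(S\cap I_i)-u(S\cap I_{i-1})\bigr)\geq z(S).$$
With $y=-z/j$ this reads $D(S)\leq j\,(c(S)/2+y(S))$ for all $S$. Hence $\kappa(L)\geq\kappa(f)$.

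For the reverse inequality take
$$L=\bigoplus_{i\geq1}\Z[x]/(F_i),\qquad F_i=\prod_{e:\,m_e\geq i}\Phi_e,$$
with $g$ acting as $x$ and with any invariant inner product. This lattice has type $W$. The part of the $i$th summand lying in $U_S$ is the ideal generated by the product of the factors $\Phi_e$ of $F_i$ with $e\notin S$. If $\Phi_e\Phi_{e'}$ divides $F_i$, this summand therefore contributes $\#\,\Z[x]/(\Phi_e,\Phi_{e'})=\rho$ to the last index in \eqref{eq:index}. Otherwise it contributes $1$.

So $\partial D=\partial c/2$ identically, and $D-c/2$ is an additive set function. By rescaling the inner product separately on each $U_e$, we can make it equal to a minimizer $y$ of \eqref{eq:kappa}. Then $\det L=1$ and $\kappa(L)=\kappa(f)$.
\end{proof}

For general groups we have the following Euclidean counterpart of the fact that group codes are balanced (see \cite{BM}).

\begin{lemma}\label{lem:regular}
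For every finite group $G$, the lattice $L=\Z[G]$ with orthonormal basis $G$ has defect zero.
\end{lemma}

\begin{proof}
Let $d=|G|$ and let $U$ be a stratum of dimension $r$. It is stable under right translations, which permute the basis transitively. So all diagonal entries of the orthogonal projection $P$ onto $U$ equal $r/d$.

Let the columns of the integer matrix $B$ form a basis of $L\cap U$, so that $P=B(B^TB)^{-1}B^T$. Choose $r$ rows of $B$ that form an invertible matrix $B_0$. Hadamard's inequality for the corresponding principal minor of $P$ gives
$$\frac1{\det(L\cap U)^2}\leq\frac{(\det B_0)^2}{\det(B^TB)}\leq\Bigl(\frac rd\Bigr)^r.$$
This is the inequality $\kappa_U(L)\leq0$.
\end{proof}

We conclude the section with the analogue of Hlawka's theorem. Its proof uses the familiar random sublattices defined modulo a large prime, as in \cite{Ca} and \cite{GS}.

Fix a $G$-lattice $L$ of type $W$ with $\det L=1$, and let $X=(L\otimes\R)^t$. For a stratum $U$ put $X_U=(U\otimes\R)^t$. For nonzero $v=(v_1,\dots,v_t)\in L^t$, let $U(v)$ be the smallest stratum containing all the $v_i$. We use the same notation for nonzero real multiples of $v$.

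\begin{theorem}\label{thm:mean}
Let $t>2^d$. Let $h:X\to[0,\infty)$ be upper semicontinuous with compact support, and let weights $b_U\in[0,1]$ be given. For every $\varepsilon>0$ there is a dilate $\Lambda$ of a $G$-invariant sublattice of finite index in $L^t$ such that $\det\Lambda\leq1$ and
$$\sum_{v\in\Lambda\setminus\{0\}}b_{U(v)}h(v)
<\sum_U\frac{b_U}{\det(L\cap U)^t}\int_{X_U}h+\varepsilon.$$
\end{theorem}

\begin{proof}
Let $\mathcal O=\End_G(L)$ and let $\ell$ be a prime. Choose $a_1,\dots,a_t$ independently and uniformly in $\mathcal O/\ell\mathcal O$, and put
$$\Lambda=\ell^{-1/t}\Bigl\{v\in L^t:\ \sum_ia_iv_i\in\ell L\Bigr\}.$$
This lattice is $G$-invariant. The sublattice in braces has index at most $\ell^d$, so $\det\Lambda\leq1$. Below, the constants $C$ may depend on $t$ and $h$, but not on $\ell$ or $U$.

Suppose that $v\in L^t\setminus\{0\}$ and $h(\ell^{-1/t}v)\neq0$. Let $U=U(v)$ have dimension $r$. Applying a fixed basis of $\mathcal O$ to the $v_i$, we find $r$ independent vectors of length at most $C\ell^{1/t}$ in the sublattice $\sum_i\mathcal Ov_i$ of $L\cap U$. The index of this sublattice is thus at most $C\ell^{d/t}$, which is less than $\ell$ for large $\ell$. Its image in $L/\ell L$ then has exactly $\ell^r$ elements, and $\sum a_iv_i$ is uniform on that image. So $\ell^{-1/t}v\in\Lambda$ with probability $\ell^{-r}$.

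The expectation of the sum over $\Lambda$ is therefore
$$\sum_Ub_U\,\ell^{-r}\sum_{v\in L^t,\ U(v)=U}h(\ell^{-1/t}v).$$
For fixed $U$, the inner sum is at most the sum of $h$ over $\ell^{-1/t}(L\cap U)^t$, a lattice of covolume $\ell^{-r}\det(L\cap U)^t$ in $X_U$. By comparison with Riemann sums, the upper limit of the $U$-term as $\ell\to\infty$ is at most $b_U\det(L\cap U)^{-t}\int_{X_U}h$.

If the $U$-term is nonzero, then the $r$ vectors found above show that $L\cap U$ has covering radius at most $C\ell^{1/t}$. Counting fundamental cells then bounds the term by $C\det(L\cap U)^{-t}$. By Lemma \ref{lem:conv} this bound is summable, so the upper limit may be taken term by term. For large $\ell$, some choice of the $a_i$ gives the required lattice.
\end{proof}

\section{Bounds for the density of invariant lattice packings}

We use Stirling's formula in the form
\begin{equation}\label{eq:stirling}
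\frac12\leq V_N\sqrt{\pi N}\Bigl(\frac N{2\pi e}\Bigr)^{N/2}\leq1\qquad(N\geq1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\Lambda$ be any $G$-lattice of type $W^t$. Choose a stratum $U$ with $\kappa_U(\Lambda)\geq\kappa(W)$. It is a module over the algebra of rational $t\times t$ matrices, so $r=\dim U\geq t$. From $\|\Lambda\|\leq\|\Lambda\cap U\|$ and \eqref{eq:stirling} we obtain
$$\Delta(\Lambda)^{1/n}
\leq\Delta(\Lambda\cap U)^{1/r}\,\frac{V_n^{1/n}}{V_r^{1/r}}\,
\frac{\det(\Lambda\cap U)^{1/r}}{(\det\Lambda)^{1/n}}
\leq e^{\omega-\kappa_U(\Lambda)+o(1)},$$
uniformly in $\Lambda$. This proves the upper bound.

For the lower bound, first let $L$ have type $W$ and covolume one. Fix $0<\delta<1$ and define $R$ by
$$2\pi eR^2=(1-\delta)e^{-2\kappa(L)}n.$$
Apply Theorem \ref{thm:mean} to the indicator of the closed ball of radius $R$, with all $b_U=1$. By \eqref{eq:stirling}, the sum over strata is at most $(1-\delta)^{t/2}$ times the sum \eqref{eq:sum}, so it tends to zero. For large $t$ we obtain a $G$-lattice of type $W^t$ with $\det\Lambda\leq1$ and $\|\Lambda\|>R$. Its density is at least
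$$2^{-n}V_nR^n=(1-\delta)^{n/2}e^{-\kappa(L)n-o(n)}2^{-n}.$$

If $L$ has type $W^j$, the same argument covers all large $t$ divisible by $j$. For the other $t$, add an orthogonal summand of type $W^i$ with $i<j$, chosen from a fixed finite list and scaled to have minimal distance $R$. This changes the bound by a factor $n^{O(1)}$. Finally let $\delta\to0$ and $\kappa(L)\to\kappa(W)$.
\end{proof}

The next proof uses Klartag's process \cite{K}, restricted to invariant quadratic forms as in \cite{AGZ}. The additional ingredient is estimate \eqref{eq:hit}, which treats all strata uniformly.

\begin{proof}[Proof of Theorem \ref{thm:C}]
The last assertion is Lemma \ref{lem:regular}. For the first, scale $L$ to covolume one. Let $\chi$ be the character of $W$, and put $m=|G|^{-1}\sum_g\chi(g)^2\geq1$. Let $\mathcal S$ be the space of symmetric operators on $X$ that commute with $G$, with the Hilbert--Schmidt inner product. Its dimension is
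$$F=\frac1{2|G|}\sum_{g\in G}\bigl(t^2\chi(g)^2+t\chi(g^2)\bigr)=\frac{mt^2}2+O(t).$$
Define $R$, $\eta$ and $T$ by
$$V_nR^n=\frac{|G|}3,\qquad\eta=n^{-1/4},\qquad T=\frac{4\log F}F=O\Bigl(\frac{\log n}{n^2}\Bigr).$$

For a unit vector $x\in X$, the projection of $xx^T$ to $\mathcal S$ is its average over $G$. It has squared norm
$$q(x)=\frac1{|G|}\sum_{g\in G}\langle x,gx\rangle^2\in[1/|G|,1].$$
Let $Z$ be a standard normal variable. For $0<s\leq T$ set $h_s(0)=1$ and
$$h_s(v)=\Prob\Bigl(\min\bigl\{|Z|\sqrt{s\,q(v/|v|)},\ \eta\bigr\}\geq1-\frac{R^2}{|v|^2}\Bigr)\qquad(v\neq0).$$
This function is continuous on the closed ball of radius $R/\sqrt{1-\eta}$ and vanishes outside it.

\medskip\noindent\emph{Step 1: an integral estimate.}
We claim that for large $t$, every stratum $U$ and all $s\leq T$,
\begin{equation}\label{eq:hit}
\int_{X_U}h_s\leq3e^{sF/4}V_NR^N,\qquad N=rt,\quad r=\dim U.
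\end{equation}
Let $x$ be uniform on the unit sphere of $X_U$ and independent of $Z$, and put $Y=\min\{|Z|\sqrt{sq(x)},\eta\}$. Use polar coordinates and the inequalities $-\log(1-Y)\leq Y/(1-\eta)$ and $\E e^{a|Z|}\leq2e^{a^2/2}$. They give
\begin{equation}\label{eq:polar}
\frac1{V_NR^N}\int_{X_U}h_s=\E(1-Y)^{-N/2}
\leq2\,\E\exp\Bigl(\frac{sN^2q(x)}{8(1-\eta)^2}\Bigr).
\end{equation}

Let $P$ be the orthogonal projection of $L\otimes\R$ onto $U\otimes\R$. The mean of $\langle x,gx\rangle$ is $\tr(Pg)/r$. The operator $\Pi=|G|^{-1}\sum_gg\otimes g$ is an orthogonal projection of trace $m$, so
$$\frac1{|G|}\sum_g\tr(Pg)^2=\tr\bigl((P\otimes P)\Pi\bigr)\leq m.$$
Each function $\langle x,gx\rangle$ is $2$-Lipschitz on the sphere, and $N\geq n/d$. By concentration of measure, all these functions are within $\eta$ of their means outside a set of probability $O(e^{-c\sqrt n})$, with $c>0$ independent of $U$.

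Outside this set, $N^2q(x)\leq mt^2+3\eta n^2$, so the exponent in \eqref{eq:polar} is at most $sF/4+o(1)$. On the set, the exponent is $O(\log n)$, so its contribution is $o(1)$. This proves \eqref{eq:hit}.

\medskip\noindent\emph{Step 2: the choice of lattice.}
Put $b_U=1/|G|$ if $U=L\otimes\Q$, and $b_U=1$ otherwise. An element of $G$ that fixes $v$ fixes $U(v)$ pointwise. Since $W$ is faithful, vectors with $U(v)=L\otimes\Q$ have free orbits. Hence every nonzero $G$-orbit has total weight at least one.

Apply Theorem \ref{thm:mean} to
$$h=\mathbf 1_{\{|v|\leq R\}}+\frac1{12}\int_0^Th_s\,ds.$$
By \eqref{eq:hit} and $e^{TF/4}=F$, we have $\int_{X_U}h\leq2V_NR^N$. The full stratum therefore contributes at most $2/3$. For $r<d$, \eqref{eq:stirling} gives
$$V_NR^N\leq\Bigl(\frac dr\Bigr)^{rt/2}\frac{(|G|\sqrt{\pi n})^{r/d}}{\sqrt{\pi N}}
=O\bigl(n^{-1/(2d)}\bigr)\Bigl(\frac dr\Bigr)^{rt/2}.$$
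Since $\kappa(L)=0$, Lemma \ref{lem:conv} shows that the proper strata contribute $o(1)$ in total.

For large $t$ we thus obtain a $G$-lattice $\Lambda\subset X$ with $\det\Lambda\leq1$ whose weighted sum is less than one. In particular,
\begin{equation}\label{eq:start}
\|\Lambda\|>R\qquad\text{and}\qquad
\int_0^T\sum_{v\in\Lambda\setminus\{0\}}b_{U(v)}h_s(v)\,ds<12.
\end{equation}

\medskip\noindent\emph{Step 3: the deformation.}
Let $B_s$ be standard Brownian motion in $\mathcal S$. Starting from $A_0=\mathrm{Id}$, let $dA_s=\pi_s\,dB_s$. Here $\pi_s$ is the orthogonal projection onto
$$\{H\in\mathcal S:\langle Hv,v\rangle=0\text{ for all }v\in C_s\},$$
and $C_s=\{v\in\Lambda:\langle A_sv,v\rangle=R^2\}$ is the set of contacts. Stop the process when $\|A_s-\mathrm{Id}\|_{\mathrm{op}}$ reaches $\eta$.

Only the finitely many lattice vectors of length at most $R/\sqrt{1-\eta}$ can become contacts, and a contact remains a contact. So $\pi_s$ changes only finitely often, and the process is a well-defined continuous martingale. At all times, $\langle A_sv,v\rangle\geq R^2$ for every nonzero $v\in\Lambda$.

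For a unit vector $x$, the martingale $\langle A_sx,x\rangle-1$ has quadratic variation at most $sq(x)\leq s$. Represent it as a time-changed Brownian motion \cite[Ch.~V]{RY}. The reflection principle then gives
$$\Prob(v\in C_s)\leq h_s(v).$$
Apply the same tail bound on a $\frac14$-net of the unit sphere with at most $9^n$ points. It shows that the process stops by time $T$ with probability at most
$$2\cdot9^n\exp\bigl(-\eta^2/(8T)\bigr)\leq e^{-n}$$
for large $t$.

All vectors in one $G$-orbit impose the same condition on $H\in\mathcal S$. Before the process stops, the rank of $\pi_s$ is therefore at least $F-\sum_{v\in C_s}b_{U(v)}$. The second derivative of $\log\det$ at $A_s$ in a unit direction $H$ is $-\tr(A_s^{-1}HA_s^{-1}H)\leq-(1+\eta)^{-2}$. It\^o's formula and \eqref{eq:start} now yield
$$\E\log\det A_T\leq-\frac{FT(1-e^{-n})-12}{2(1+\eta)^2}=-2\log F+6+o(1).$$

For large $t$, some outcome $A=A_T$ thus has $\det A\leq e^7F^{-2}$. Since $A$ commutes with $G$, the lattice $A^{1/2}\Lambda$ is a $G$-lattice of type $W^t$. It has minimal distance at least $R$ and covolume at most $e^{7/2}/F$. Its density is therefore at least
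$$\frac{|G|F}{3e^{7/2}}\,2^{-n}=\frac{1+o(1)}{6e^{7/2}}\,2^{-n}\sum_{g\in G}t^2\chi(g)^2.$$
As $6e^{7/2}<199$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
An isometry of a lattice has finite order, so its characteristic polynomial determines both its order and its rational representation. Thus $\Delta(f^t)=\Delta_G(W^t)$ for a cyclic group $G$ and a faithful representation $W$. By Theorem \ref{thm:cyclic}, $\kappa(W)=\kappa(f)$, and this value is attained in type $W$. The first claim now follows from Theorem \ref{thm:B}. The second follows from Theorem \ref{thm:C}, in which the identity element contributes $n^2$.
\end{proof}

\section{Remarks}

Suppose that the isometry has prime order $p$ and that its fixed space has dimension $\sigma n$. Since $\Res(\Phi_1,\Phi_p)=p$, balancing the two proper subsets in \eqref{eq:kappa} gives
$$\kappa=\max\Bigl\{0,\ \frac{-\sigma\log\sigma-(1-\sigma)\log(1-\sigma)}2
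-\min\Bigl(\sigma,\frac{1-\sigma}{p-1}\Bigr)\log p\Bigr\}.$$
By strict concavity of the entropy, an involution other than $\pm\mathrm{Id}$ has defect zero only when its trace is zero. Odd primes are more flexible. For $p=3$ the defect vanishes at $\sigma=0$, which is the Eisenstein case, and also on a whole interval, approximately $0.26\leq\sigma\leq0.39$.

The defect is not determined by the powers of prime order. For $f=\Phi_1^2\Phi_4$ the square of the isometry is an involution of trace zero, and yet $\kappa(f)=\frac14\log2$.

If $G$ spans a division algebra in $\End(W)$, the whole space is the only stratum, and every $G$-lattice has defect zero. This explains why no loss appears in \cite{V}, \cite{Ve} or \cite{Ga}. For the $24$ Hurwitz units, the character sum in Theorem \ref{thm:C} equals $6n^2$.

Finally, the loss is a feature of lattices only. Let $G=\{\pm1\}^8$ act by sign changes on eight blocks of equal dimension. Every $G$-lattice $\Lambda$ contains twice its projection to each block. The direct sum of its intersections with the blocks therefore has index at most $2^n$. Averaging $\kappa_U(\Lambda)$ over the eight blocks gives
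$$\kappa(\Lambda)\geq\tfrac12\log8-\log2=\tfrac12\log2.$$
By Theorem \ref{thm:B} and \cite{KL}, every $G$-invariant lattice packing has density at most $2^{-1.099n+o(n)}$. On the other hand, take the balls of any packing that lie inside a large coordinate cube with a vertex at the origin, and reflect repeatedly in its facets. This produces $G$-invariant periodic packings of density arbitrarily close to the unrestricted optimum, which is at least $2^{-n}$. Among sphere packings with this fixed symmetry group, lattice packings are therefore exponentially worse than periodic ones.

\begin{thebibliography}{99}

\bibitem{AGZ} E.~B. Abuya, N. Gargava and Y. Zhao, \emph{Stochastically evolving ellipsoids with symmetries}, arXiv:2606.05105.

\bibitem{BM} L.~M.~J. Bazzi and S.~K. Mitter, \emph{Some randomized code constructions from group actions}, IEEE Trans. Inform. Theory \textbf{52} (2006), 3210--3219.

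\bibitem{Ca} A. Campello, \emph{Random ensembles of lattices from generalized reductions}, arXiv:1702.00608.

\bibitem{GZ} P. Gaborit and G. Z\'emor, \emph{On the construction of dense lattices with a given automorphism group}, arXiv:math/0605098.

\bibitem{Ga} N. Gargava, \emph{Lattice packings through division algebras}, arXiv:2107.04844.

\bibitem{GGS} N. Gargava, M. Gr\"obner and M. Simkin, \emph{A cyclotomic gluing construction for lattice sphere packings}, arXiv:2610.12619.

\bibitem{GS} N. Gargava and V. Serban, \emph{Dense packings via lifts of codes to division rings}, arXiv:2111.03684.

\bibitem{Hl} E. Hlawka, \emph{Zur Geometrie der Zahlen}, Math. Z. \textbf{49} (1943), 285--312.

\bibitem{KL} G.~A. Kabatiansky and V.~I. Levenshtein, \emph{Bounds for packings on a sphere and in space}, Problems Inform. Transmission \textbf{14} (1978), 1--17.

\bibitem{K} B. Klartag, \emph{Lattice packing of spheres in high dimensions using a stochastically evolving ellipsoid}, arXiv:2504.05042.

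\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{V} S. Vance, \emph{Improved sphere packing lower bounds from Hurwitz lattices}, Adv. Math. \textbf{227} (2011), 2144--2156.

\bibitem{Ve} A. Venkatesh, \emph{A note on sphere packings in high dimension}, Int. Math. Res. Not. (2013), 1628--1642.

\bibitem{Z} N. Zubrilina, \emph{Beyond Cohn--Elkies}, arXiv:2612.31342.

\end{thebibliography}

\end{document}
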